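\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\def\a{\alpha}
\def\carre{\hfill $\Box$}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zero entropy and shrinking targets]{Zero entropy and the Shrinking Target Property on the two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the {\it shrinking target property} of Kochergin flows with a dominant singularity $x^{-\gamma}$ has a threshold at $\gamma=1/2$. It fails below the threshold for every rotation number, and it holds above it for almost every rotation number. At the threshold it holds if and only if the rotation number is of constant type. No monotonicity is required of the targets.

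We deduce that there exist real analytic area preserving diffeomorphisms of the two torus with zero topological entropy that have the shrinking target property at every point but one. For time one maps of analytic flows on the torus, an exceptional point cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible transformation of a metric space $M$ preserving a probability measure $\mu$, and let $A_n$ be a sequence of measurable sets, viewed as a target that changes with time. When $\sum\mu(A_n)$ converges, almost every orbit hits the target only finitely many times. The converse would hold if the events $T^nz\in A_n$ were independent, so the extent to which it does hold indicates how random the system is.

\begin{defi} A sequence $\{A_n\}_{n\in\NN}$ with
\begin{equation}\label{div}
\sum_n\mu(A_n)=\infty
\end{equation}
is {\it Borel-Cantelli (BC)} for $T$ if $\mu(\limsup T^{-n}A_n)=1$.
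\end{defi}

The next definition is the pointwise form of the one in \cite{F}.

\begin{defi}[STP] The map $T$ has the {\it Shrinking Target Property at} $z\in M$ if every sequence of balls $B(z,r_n)$, $r_n\geq0$, that satisfies (\ref{div}) is BC. If this is asked only for decreasing radii, we speak of the {\it Monotone Shrinking Target Property} (MSTP).
\end{defi}

The STP is much more demanding than the MSTP, because the target may be switched off outside an arbitrary set of times. A toral translation has the MSTP exactly when its vector is of constant type \cite{Ku,F}, but it never has the STP \cite{F}. Fayad also built analytic maps of zero entropy that are mixing of all orders and fail even the MSTP \cite{F}. The classical systems with the STP, on the other hand, are hyperbolic.

We show that the STP occurs without entropy already in dimension two, and in the analytic category (Theorem \ref{analytic}). This comes from a study of flows over rotations with a power singularity, for which we find the exact strength of the singularity that the STP requires (Theorem \ref{main}).

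\begin{rema}\label{blocks} To disprove the STP at $z$ it suffices to find, for each $\eps>0$, a ball $B$ centered at $z$ and a finite set $\cN\subset\NN$ such that
$$\#\cN\cdot\mu(B)\geq1,\qquad \mu\Big(\bigcup_{n\in\cN}T^{-n}B\Big)\leq\eps .$$
Indeed, both conditions are invariant under translation of $\cN$. Place the sets obtained for $\eps=2^{-i}$ one after the other, and take radius zero at the remaining times. The resulting sequence satisfies (\ref{div}), and $\limsup T^{-n}A_n$ is a null set.
\end{rema}

\section{Kochergin flows}

\subsection{Definitions and Notations} $ \ $

\noindent$\bullet$ Let $\TT=\RR/\ZZ$. We write $\|x\|$ for the distance from $x$ to the integers, $\{x\}$ for its fractional part, and $|E|$ for the Lebesgue measure of $E\subset\TT$. The letters $c,C$ stand for positive constants that may change from line to line.

\noindent$\bullet$ Let $\a$ be irrational, and let $1=q_0<q_1<\cdots$ be the distinct denominators of its convergents. Then $q_{k+2}\geq2q_k$, $\|q_k\a\|<1/q_{k+1}$, and $\|j\a\|>1/(2q_k)$ for $0<j<q_k$. Every $n\geq1$ can be written as
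\begin{equation}\label{ostrowski}
n=\sum_l b_lq_l,\qquad b_l\in\NN,\quad b_lq_l\leq\min(n,q_{l+1}).
\end{equation}

\noindent$\bullet$ For $n\geq0$ put $S_ng(x)=\sum_{0\leq j<n}g(x+j\a)$ and $S_{-n}g(x)=-S_ng(x-n\a)$. The Denjoy-Koksma inequality \cite{H} states that
$$\Big|S_{q_k}g-q_k\int g\Big|\leq{\rm Var}(g).$$

\noindent$\bullet$ For $\sigma\geq0$ let $\Omega(\sigma)=\{\a\ /\ \inf_{q\geq1}q^{1+\sigma}\|q\a\|>0\}$. The set $\Omega(0)$ consists of the numbers of {\it constant type}, and $\Omega(\sigma)$ has full measure for $\sigma>0$. If $\a\in\Omega(\sigma)$, then $q_{k+1}\leq Cq_k^{1+\sigma}$. Moreover, any $n$ consecutive points of an orbit of the rotation are $cn^{-1-\sigma}$-separated and leave no gap longer than $Cn^{-1+\sigma}$.

\noindent$\bullet$ Let $f$ be integrable on $\TT$ with $\inf f>0$, and put $\bar f=\int f$. The {\it special flow} $T^t$ over the rotation by $\a$ moves the points of $\{(x,s)\ /\ 0\leq s<f(x)\}$ upward at unit speed, with $(x,f(x))$ identified to $(x+\a,0)$. It preserves $\mu=dx\,ds/\bar f$. We write $T=T^1$. Other time steps are obtained by rescaling $f$.

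\begin{defi} Let $0<\gamma<1$. We say that $f$ has {\it order at most} $\gamma$ if it is $C^1$ outside a finite set $\Sigma$, and
$$f\leq C\,{\rm dist}(\cdot,\Sigma)^{-\gamma},\qquad |f'|\leq C\,{\rm dist}(\cdot,\Sigma)^{-\gamma-1}.$$
We say that $f$ has a {\it dominant singularity of order} $\gamma$ if it is $C^2$ outside $0$ and there is $\gamma'\in(0,\gamma)$ such that, for small $x>0$ and $i=0,1,2$,
$$f'(x)\leq-cx^{-\gamma-1},\qquad|f^{(i)}(x)|\leq Cx^{-\gamma-i},\qquad|f^{(i)}(-x)|\leq Cx^{-\gamma'-i}.$$
\end{defi}

The model is $f(x)=\{x\}^{-\gamma}+\{-x\}^{-\gamma'}$.

A {\it box} of width $\rho$ and height $\tau$, where $\rho,\tau\leq\min(1/2,\inf f)$, is a set
$$A=\{T^s(y,0)\ /\ y\in I',\ |s|<\tau/2\},$$
with $I'$ an arc of length $\rho$. Its measure is $\rho\tau/\bar f$. Given $x_0\in\TT$, let $I(r)$ be the arc of length $r$ centered at $x_0$, and let $Q(r)$ be the box of height $r$ over $I(r)$.

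\begin{defi} The special flow has the STP at $x_0$ if every sequence $Q(r_n)$ with $\sum r_n^2=\infty$ is BC for $T$.
\end{defi}

\begin{rema}\label{balls} Suppose that the special flow represents a smooth area preserving flow on a surface, the circle being a closed transversal. Then $(x,s)\mapsto T^{s_0+s}(x,0)$ is a chart around $z=T^{s_0}(x_0,0)$. So every small ball centered at $z$ lies between two sets $T^{s_0}Q(r)$ of comparable sizes. As $T^{s_0}$ commutes with $T$, the STP at $x_0$ is equivalent to the STP at $z$.
\end{rema}

\subsection{The threshold}

\begin{theo}\label{main} Consider the special flow under $f$ over the rotation by an irrational $\a$.
\begin{itemize}
\item[(i)] Let $f$ have a dominant singularity of order $\gamma>1/2$. There is $\sigma=\sigma(\gamma,\gamma')>0$ such that, if $\a\in\Omega(\sigma)$, the flow has the STP at every point.
\item[(ii)] Let $f$ have a dominant singularity of order $1/2$. If $\a$ is of constant type, the flow has the STP at every point. Otherwise it has the STP at no point.
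\item[(iii)] Let $f$ have order at most $\gamma<1/2$. Then, whatever $\a$ is, the flow has the STP at no point.
\end{itemize}
\end{theo}

\begin{rema} The exponent can be read as follows. When $\a$ is of constant type, the number of turns that an orbit makes in time $t$ fluctuates by about $t^\gamma$. This hides the underlying rotation at scale $r$ once $t^\gamma>1/r$. The STP needs this to happen by the time $r^{-2}$ at which a ball of radius $r$ should first be hit.
\end{rema}

\begin{rema} Assertion (iii) covers smooth ceiling functions and logarithmic singularities, as well as the mixing flows of Kochergin \cite{Ko} with exponent less than $1/2$. Some arithmetic condition is needed in (i): by Lemma \ref{obstruction} below, the STP fails for every $f$ if $q_{k+1}\geq q_k^2$ infinitely often.
\end{rema}

\subsection{} We begin with the negative assertions. As in \cite{F}, the obstruction is that the flow stays close to a periodic one for too long. Here it is enough that it does so on average and along a chosen set of times. Put $\tilde f=f-\bar f$ and
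$$\Delta(N)=\max_{|n|\leq N}\|S_n\tilde f\|_{L^1}.$$
This function is subadditive, and $\Delta(N)=o(N)$ by the mean ergodic theorem.

\begin{lemm}\label{obstruction} If $\liminf_k\Delta(q_k^2)/q_{k+1}=0$, the flow has the STP at no point.
\end{lemm}

\noindent{\sl Proof.} Fix $x_0$ and an integer $K\geq8$. Let $k\to\infty$ along a sequence that realizes the lower limit; the symbols $o(\cdot)$ and $O(\cdot)$ may depend on $K$. Put
$$q=q_k,\quad\theta=\|q\a\|,\quad r=\frac1{Kq},\quad w=\Big\lceil\frac{q_{k+1}}K\Big\rceil,\quad L=\Big\lceil\frac{\bar f}{r^2}\Big\rceil .$$
For $L+1$ of the integers $t\in[0,KL]$, the numbers $t\theta/\bar f$ fall modulo one in the same arc of length $1/K$. Taking differences, we get a set $\cN$ of $L$ positive integers $t=O(q^2)$ with $\|t\theta/\bar f\|\leq1/K$.

Let $t\in\cN$, $m=-\lfloor t/\bar f\rfloor$ and $n=m\pm w$. Then $\|S_n\tilde f\|_{L^1}\leq\Delta(|m|)+\Delta(w)=o(w)$. We claim that, uniformly in $t$,
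\begin{equation}\label{local}
\frac1r\int_{I(r)}|S_n\tilde f|=o(w).
\end{equation}
For $0\leq j<q$ we have
$$S_n\tilde f(x)=S_n\tilde f(x+j\a)+S_j\tilde f(x)-S_j\tilde f(x+n\a).$$
Average the absolute values over $j$ and over $x\in I(r)$. The arcs $I(r)+j\a$ are disjoint, so the first term contributes at most $K\|S_n\tilde f\|_{L^1}$. For the other two, write $\tilde f=g_1+g_2$ with $g_1$ continuous of mean zero and $\|g_2\|_{L^1}\leq\eta$. By unique ergodicity and the same disjointness, the average of $|S_j\tilde f|$ over any arc of length $r$ is at most $o(q)+K\eta q$. Since $\eta$ is arbitrary and $q\leq Kw$, this proves (\ref{local}).

Hence, for all $x\in I(r)$ except a proportion $o(1)$, and all $|s|<r/2$,
$$S_{m-w}f(x)<s-t<S_{m+w}f(x).$$
The point $T^{s-t}(x,0)$ then lies above $y=x+i\a$ for some $i$ with $|i-m|\leq w$, and
$$\|q(y-x_0)\|\leq qr+\|t\theta/\bar f\|+(w+1)\theta\leq4/K .$$
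The set of points $(y,s)$ with $\|q(y-x_0)\|\leq4/K$ does not depend on $t$, and its measure tends to $8/K$. Therefore
$$\mu\Big(\bigcup_{t\in\cN}T^{-t}Q(r)\Big)\leq\frac8K+o(1)+o(1)\,L\,\mu(Q(r))=\frac8K+o(1).$$
As $L\mu(Q(r))\geq1$, Remark \ref{blocks} applies. \carre

\subsection{} We now prove (iii) and the negative half of (ii). Let $f$ have order at most $\gamma$, and let $q$ be a denominator. The restriction of $f$ to the $1/q$-neighborhood of $\Sigma$ has $L^1$ norm at most $Cq^{\gamma-1}$, and the rest of $f$ has variation at most $Cq^\gamma$. So $\|S_q\tilde f\|_{L^1}\leq Cq^\gamma$, and (\ref{ostrowski}) gives
$$\Delta(N)\leq C\Lambda_\gamma(N),\qquad\Lambda_\gamma(N)=\sum_{q_l\leq N}\min(N,q_{l+1})\,q_l^{\gamma-1}.$$
If $\a$ is of constant type and $\gamma<1/2$, then $\Delta(q_k^2)\leq Cq_k^{2\gamma}=o(q_{k+1})$, and Lemma \ref{obstruction} applies. The remaining cases follow from Lemma \ref{obstruction} and the next statement.

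\begin{lemm} If $\Lambda_{1/2}(q_k^2)\geq c\,q_{k+1}$ for all $k$, then $\a$ is of constant type.
\end{lemm}

\noindent{\sl Proof.} Put $a_l=q_{l+1}/q_l$. Fix $k$ and put $y_l=q_k^2/q_l$. The hypothesis reads
$$c\,a_k\leq\sum_{y_l\geq1}\frac{\min(y_l,a_l)}{\sqrt{y_l}} .$$
Suppose that $\min(y_l,a_l)\leq\lambda$ for all $l$. The terms with $y_l\leq\lambda$ are at most $\sqrt{y_l}$, and the others are at most $\lambda/\sqrt{y_l}$. Since $y_{l+2}\leq y_l/2$, the sum is at most $C\sqrt\lambda$. This is impossible for $\lambda=\kappa a_k^2$, if $\kappa\in(0,1)$ is a small enough constant.

So there is $l$ with $a_l>\kappa a_k^2$ and $y_l>\kappa a_k^2$. In terms of $e_l=\kappa a_l$, this gives $e_l>e_k^2$ and $q_l<(q_k/e_k)^2$. If $e_k>1$, it follows that $e_l>1$ and
$$0\leq\frac{\log q_l}{\log e_l}<\frac{\log q_k}{\log e_k}-1 .$$
This cannot be repeated indefinitely. Hence $a_k\leq1/\kappa$ for all $k$. \carre

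\subsection{} We turn to the positive assertions. From now on $f$ has a dominant singularity of order $\gamma\geq1/2$. Choose $\beta>0$ so small that
$$(1+\beta)(1+\gamma')<1+\gamma-\beta,\qquad(1+\beta)\gamma<1,\qquad7\beta<\gamma,$$
and, if $\gamma>1/2$, so that $\gamma-7\beta>1/2$. Put $\sigma=\beta/4$ and assume that $\a\in\Omega(\sigma)$. Fix $x_0$. All radii $r$ are assumed small.

We first discard the orbits that approach the singularity too early. Let
$$E_N=\{x\ /\ \|x+j\a\|<N^{-1-\beta}\text{ for some }|j|\leq N\},\qquad N_r=r^{-1/(1+\beta/2)}.$$
Let $G(r)$ be what remains of $I(r)$ after removing the sets $E_N$, for all powers of two $N\geq N_r$. Let $\tilde Q(r)=\{T^s(x,0)\ /\ x\in G(r),\ |s|<r/2\}$.

The centers of the arcs that form $E_N$ are $cN^{-1-\sigma}$-separated. So for $N\geq N_r$,
$$|I(r)\cap E_N|\leq C(rN^{1+\sigma}+1)N^{-1-\beta}\leq CrN^{-\beta/2}.$$
Summing over the powers of two, we get
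\begin{equation}\label{good}
\mu(\tilde Q(r))=(1-o(1))\,\mu(Q(r))\qquad(r\to0).
\end{equation}

Next, there are no returns before time $N_r$:
\begin{equation}\label{noreturn}
t\in\ZZ,\quad0<|t|<N_r\quad\Longrightarrow\quad\mu(Q(r)\cap T^{-t}Q(r))=0 .
\end{equation}
Indeed, a return gives $n\neq0$ with $\|n\a\|<r$ and $|t|\geq|n|\inf f-r$. Then $|n|\geq cr^{-1/(1+\sigma)}$, and $\sigma<\beta/2$.

Now let $A$ be a box of width $\rho$ and height $\tau$ over an arc $I'$, and let $t\geq N_r$ be real. Let $N$ be the first power of two larger than $(1+2/\inf f)\,t$. For $|u-t|<r/2$ define
$$X_n(u)=\{x\in G(r)\ /\ x+n\a\in I',\ |S_nf(x)-u|<\tau/2\}.$$
The point $T^u(x,0)$, $x\in G(r)$, belongs to $A$ exactly when $x$ belongs to some $X_n(u)$. Hence
\begin{equation}\label{fubini}
\mu(\tilde Q(r)\cap T^{-t}A)\leq\frac r{\bar f}\,\sup_u\sum_n|X_n(u)| .
\end{equation}

Say that $x$ is {\it far} if $\|x+j\a\|\geq\frac12N^{-1-\beta}$ for $|j|\leq N$. The points of $G(r)$ are far. Order the points $x+j\a$ by their distance to $0$ and use their separation. For $x$ far and $1\leq n\leq N$, this gives
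\begin{align}
S_nf(x)&\leq C\big(N^{(1+\beta)\gamma}+n^{1+\sigma}\big),\label{s0}\\
|S_nf''(x)|&\leq CN^{(1+\beta)(2+\gamma)}\leq CN^{2+\gamma+3\beta},\label{s2}\\
\sum_{0\leq j<N}\|x+j\a\|^{-1-\gamma'}&\leq CN^{(1+\beta)(1+\gamma')}=o(N^{1+\gamma-\beta}).\label{weak}
\end{align}
Suppose that $x$ is far and $|S_nf(x)-u|<\tau/2$. Then $n\leq N$ by the choice of $N$, and (\ref{s0}) gives
\begin{equation}\label{range}
cN^{1-\sigma}\leq n\leq N .
\end{equation}
If $\a$ is of constant type, $\sigma$ can be replaced by $0$ in (\ref{s0}) and (\ref{range}).

Put $d_n(x)=\min_{0\leq j<n}\{x+j\a\}$, so that $d_n(x)\leq Cn^{-1+\sigma}$. On $\TT\setminus\{0\}$ we have
$$-f'(y)\geq c\{y\}^{-1-\gamma}-C\|y\|^{-1-\gamma'}.$$
For $n$ in the range (\ref{range}), we have $d_n(x)^{-1-\gamma}\geq cN^{1+\gamma-\beta}$. By (\ref{weak}), the weak side of the singularity is then negligible. So for $x$ far and $n$ in that range,
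\begin{align}
-S_nf'(x)&\geq c\,d_n(x)^{-1-\gamma}\geq cN^{1+\gamma-\beta},\label{s1}\\
-S_{n'}f'(x)&\geq(1-o(1))\,|S_nf'(x)|\qquad(n\leq n'\leq N).\label{later}
\end{align}
In particular, the Birkhoff sums that matter have no critical point among the far points.

Negative times are treated in the same way, with $S_{-n}$ in place of $S_n$, since $E_N$ involves both signs of $j$. We write the next two proofs for $t>0$ only.

\subsection{} The main estimate compares a correlation with its value under independence.

\begin{lemm}\label{stretch} For every $\eps\in(0,1/2)$ there is $C_\eps$ such that, for $r$ small enough in terms of $\eps$, for $|t|\geq N_r$ and for every box $A$ of height $\tau$,
$$\mu(\tilde Q(r)\cap T^{-t}A)\leq\mu(Q(r))\Big((1+\eps)\,\mu(A)+C_\eps\,\tau\,|t|^{-\gamma+7\beta}\Big).$$
\end{lemm}

\noindent{\sl Proof.} It is enough to obtain $1+O(\eps)$ in place of $1+\eps$. Since $r\geq N^{-1-\beta/2}$, we can cut $I(r)$ into closed arcs of a common length $\ell\in[\frac12N^{-1-5\beta},N^{-1-5\beta}]$. Let $J$ be one of these arcs that meets $G(r)$. All its points are far. Fix $u$, and let $W$ be the set of $n$ such that $|S_nf(x)-u|<\tau/2$ for some $x\in J$. Assume that $W$ is not empty, and put
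$$n_0=\min W,\qquad D=\min_J|S_{n_0}f'| .$$
By (\ref{s1}), $D\geq cN^{1+\gamma-\beta}$, and so $D\ell\geq cN^{\gamma-6\beta}$. By (\ref{later}), $-S_nf'\geq(1-\eps)D$ on $J$ for all $n\in W$. Hence
\begin{equation}\label{each}
|X_n(u)\cap J|\leq\frac\tau{(1-\eps)D}.
\end{equation}

We now bound the length of $W$. By (\ref{s2}), $S_{n_0}f'$ varies on $J$ by at most $CN^{1+\gamma-2\beta}=o(D)$. So $S_{n_0}f$ varies on $J$ by at most $(1+\eps)D\ell$. If $n\in W$ and $x\in J$ is a corresponding point, then
$$S_{n-n_0}f(x+n_0\a)=S_nf(x)-S_{n_0}f(x)\leq\tau+(1+\eps)D\ell .$$
Unique ergodicity, applied to a continuous function below $f$, gives $S_mf\geq(1-\eps)m\bar f-C_\eps$ everywhere for all $m\geq0$. Since $D\ell$ is large, $W$ is contained in a set of
$$L=(1+O(\eps))\,D\ell/\bar f$$
consecutive integers.

If $X_n(u)$ meets $J$, the $n$-th iterate of the midpoint of $J$ falls in a fixed arc of length $h=\rho+\ell$. Let $q$ be the first denominator that is at least $2/(\eps h)$. Then $hq\leq C_\eps h^{-\sigma}\leq C_\eps N^\beta$. By the Denjoy-Koksma inequality, at most $qh+2\leq(1+\eps)qh$ out of $q$ consecutive iterates fall in that arc. So the number of $n$ for which $X_n(u)$ meets $J$ is at most
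$$(1+\eps)h(L+q)\leq(1+\eps)(\rho+\ell)L+C_\eps N^\beta .$$
Multiplying by (\ref{each}), we get
$$\sum_n|X_n(u)\cap J|\leq\ell\,\tau\Big((1+O(\eps))\frac\rho{\bar f}+C_\eps N^{-\gamma+7\beta}\Big).$$
Sum over $J$ and use (\ref{fubini}). \carre

\subsection{} At the threshold we cannot afford the loss $|t|^{7\beta}$. The following estimate has no such loss, at the price of a constant factor.

\begin{lemm}\label{critical} Let $\gamma=1/2$ and let $\a$ be of constant type. For $\rho\leq r$ and $|t|\geq N_r$,
$$\mu(\tilde Q(r)\cap T^{-t}Q(\rho))\leq C\Big(r^2\rho^2+\frac{r\rho^2}{|t|^{1/2}}+\frac{r^2\rho}{|t|}+\frac{r\rho}{|t|^{3/2}}\Big).$$
\end{lemm}

\noindent{\sl Proof.} We first check that for $n\geq1$,
\begin{equation}\label{deviation}
|S_nf(x)-n\bar f|\leq C\Big(n^{1/2}+\max_{0\leq j<n}f(x+j\a)\Big).
\end{equation}
Let $g$ vanish somewhere, have variation $V$, and be supported in an arc of length $h$. In (\ref{ostrowski}) the digits $b_l$ are bounded. The denominators smaller than $1/h$ account for at most $C/h$ iterates, which visit the arc at most $C$ times. The other denominators are at most $C\log(2+nh)$ in number, and the Denjoy-Koksma inequality applies to each of them. So
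$$\Big|S_ng-n\int g\Big|\leq CV\log(2+nh).$$
Apply this to the restrictions of $f$ to the sets $\{h/4\leq\|x\|<h/2\}$, for $h=2^{-i}\geq1/n$. Here $V\leq Ch^{-1/2}$, and the bounds add up to at most $Cn^{1/2}$. What is left of $f$ has integral at most $Cn^{-1/2}$, and it is supported in an arc of length $1/n$, which is visited at most $C$ times. This proves (\ref{deviation}).

Now take $A=Q(\rho)$ in (\ref{fubini}), and let $x\in X_n(u)$. Then $cN\leq n\leq N$, and $d_n(x)\leq C/N$. Since $x$ is far and $(1+\beta)\gamma'<1/2$,
$$\max_{0\leq j<n}f(x+j\a)\leq Cd_n(x)^{-1/2}+CN^{(1+\beta)\gamma'}\leq Cd_n(x)^{-1/2}.$$
So (\ref{deviation}) gives $N^{1/2}+|u-n\bar f|\leq Cd_n(x)^{-1/2}$, and (\ref{s1}) yields
$$|S_nf'(x)|\geq c\,\big(N^{1/2}+|u-n\bar f|\big)^3\qquad\text{on }X_n(u).$$

The set $X_n(u)$ lies in an arc of length $\rho$, so it meets at most $C(N\rho+1)$ components of $\TT\setminus E_N$. On each of them $S_nf$ is decreasing by (\ref{s1}). Since $S_nf$ maps $X_n(u)$ into an interval of length $\rho$,
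$$|X_n(u)|\leq\frac{C\rho\,(N\rho+1)}{(N^{1/2}+|u-n\bar f|)^3}.$$
Finally, $X_n(u)$ is empty unless $\|n\a\|<r$. This happens for at most $C(N^{1/2}r+1)$ values of $n$ in any interval of length $N^{1/2}$. Summing over such intervals,
$$\sum_n|X_n(u)|\leq C\rho\,(N\rho+1)(N^{1/2}r+1)\,N^{-3/2},$$
and the lemma follows from (\ref{fubini}). \carre

\subsection{} We can now prove (i) and the positive half of (ii). Let $\sum r_n^2=\infty$. We are free to decrease the radii as long as the series diverges. So we assume that $r_n\to0$, and we replace by $0$ the radii with $r_n<n^{-2/3}$. We also replace by $0$ those with $n\leq n_0$, where $n_0$ is large and arbitrary. It is enough to show that the set $Z$ of points that never hit the new target is a null set. Write $Q_n=Q(r_n)$, $\tilde Q_n=\tilde Q(r_n)$, and
$$V_K=\sum_{n\leq K}r_n^2,\qquad F_K=\frac{\bar f}{V_K}\sum_{n\leq K}{\bf 1}_{T^{-n}\tilde Q_n}.$$
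By (\ref{good}), $\int F_K\,d\mu\to1$.

We claim that $F_K$ is bounded in $L^2(\mu)$. The diagonal terms in $\int F_K^2\,d\mu$ contribute at most $C/V_K$. We order each of the other pairs so that the larger target comes first. Thus we have to bound by $CV_K^2$ the sum of
$$p_{m,n}=\mu(\tilde Q_m\cap T^{-(n-m)}Q_n)$$
over the pairs $m\neq n$, $m,n\leq K$, with $r_n\leq r_m$. Put $t=|n-m|$. By (\ref{noreturn}), $p_{m,n}=0$ unless $t\geq N_{r_m}$, so the preceding lemmas apply.

If $\gamma>1/2$, Lemma \ref{stretch} gives
$$p_{m,n}\leq Cr_m^2\big(r_n^2+r_n\,t^{-\gamma+7\beta}\big).$$
Since $\gamma-7\beta>1/2$, the Cauchy-Schwarz inequality gives $\sum_nr_nt^{-\gamma+7\beta}\leq CV_K^{1/2}$ for each $m$. So the sum is at most $C(V_K^2+V_K^{3/2})$.

If $\gamma=1/2$ and $\a$ is of constant type, we sum the four terms of Lemma \ref{critical}. The first gives $V_K^2$. The second is at most the first when $t\geq r_m^{-2}$. Over the remaining $n$, it adds up to at most
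$$2r_m^3\sum_{1\leq t\leq r_m^{-2}}t^{-1/2}\leq Cr_m^2 .$$
The third gives $CV_K^{3/2}$, by the Cauchy-Schwarz inequality. The fourth is at most $r_m^2t^{-3/2}$, and gives $CV_K$. The claim is proved.

Let $F\geq0$ be a weak limit of a subsequence of $F_K$, so that $\int F\,d\mu=1$. Fix a box $A$, a real number $s_0$ and $\eps>0$. When $r_n\neq0$ we have $N_{r_n}\leq n^{2/3}$. So for large $n$, Lemma \ref{stretch} gives
$$\mu(T^{-n}\tilde Q_n\cap T^{s_0}A)=\mu(\tilde Q_n\cap T^{n+s_0}A)\leq\mu(Q_n)\big((1+\eps)\mu(A)+o(1)\big).$$
Hence $\int_{T^{s_0}A}F\,d\mu\leq\mu(A)$. Up to a null set, every open subset of the phase space is a countable disjoint union of sets $T^{s_0}A$. So $F\leq1$ almost everywhere, and therefore $F=1$. Since every $F_K$ vanishes on $Z$, we conclude that $\mu(Z)=\int_ZF\,d\mu=0$. This completes the proof of Theorem \ref{main}. \carre

\section{Entropy vs STP}

\subsection{} Borel-Cantelli lemmas for arbitrary sequences of radii were obtained for expanding maps by Philipp \cite{P}, and for hyperbolic systems by Chernov and Kleinbock \cite{CK} and Dolgopyat \cite{D}. These proofs use exponential mixing. In zero entropy there are results for monotone targets under rotations \cite{Ku,F,T} and interval exchanges \cite{C}; see \cite{BP} for a recent account. Unipotent flows and spherical targets are studied in \cite{Ke,KY}. We know of no earlier surface diffeomorphism of zero entropy that has the STP at even one point. For Kochergin flows, Fayad observed that suitable rotation numbers destroy the MSTP \cite{F}.

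The mechanism behind Lemma \ref{stretch}, the stretching of Birkhoff sums, is the one Kochergin used to prove mixing \cite{Ko}. It was made quantitative for fixed observables in \cite{F2,FFK}. Discarding orbits that come too close to the singularity is also a standard device, see \cite{KS,U}, and the distinction between strong and weak singularities appears in \cite{FK}. What the STP requires in addition is a bound for sets of size $r$ that is valid from their first return on, and whose error can be summed over an arbitrary set of times.

\begin{theo}\label{analytic} There is a real analytic area preserving flow on $\TT^2$, with exactly one fixed point $p$, whose time one map has zero topological entropy and has the STP at every point $z\neq p$. Its rotation number can be prescribed in a set of full measure.
\end{theo}

The dimension cannot be lowered, since rotations do not have the STP. Among analytic flows on the torus, the exceptional point cannot be removed either.

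\begin{prop}\label{nogo} The time one map of a real analytic area preserving flow on $\TT^2$ cannot have the STP at every point.
\end{prop}

\subsection{} We will use two classical facts about a real analytic function $H$ defined near $0\in\RR^2$, with $H(0)=0$.

The first is Tougeron's theorem \cite[vol.~I, \S6]{AGV}. If the complexification of $H$ has an isolated critical point at $0$, there is $\nu$ such that every smooth function with the same $\nu$-jet as $H$ is equal to $H$ after a smooth change of local coordinates.

The second is Jeanquartier's theorem \cite{J}, \cite[vol.~II, \S6]{AGV}. Let $\varphi$ be smooth and supported near $0$. As $h\to0^+$, and as $h\to0^-$, the function
$$h\mapsto\frac d{dh}\int_{\{H<h\}}\varphi$$
has an asymptotic expansion in terms $|h|^a(\log|h|)^j$, with $a>-1$ in finitely many increasing arithmetic progressions and $j\in\{0,1\}$. This expansion can be differentiated term by term.

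For a Hamiltonian flow, the time spent by the level $\{H=h\}$ in a region is the derivative in $h$ of the area of $\{H<h\}$ in that region. So the ceiling function is, up to a smooth term, a sum of functions as above, one for each critical point. Its order, and the order of its derivatives, can therefore be read from area estimates.

\subsection{\sl Proof of Theorem \ref{analytic}.} The singularity has to slow the flow down more on one side of the separatrix than on the other. We take
$$H_*(x,v)=v\,P(x,v),\qquad P(x,v)=(v-x^2)^4+x^{10}.$$
The polynomial $H_*$ has no multiple factor, so its critical point at the origin is isolated over the complex numbers.

Consider a small neighborhood of the origin, and put $u=v-x^2$. The region $|u|\geq x^2/2$ contains the half plane $v\leq0$, and there $|H_*|\geq c|v|(v^4+x^8)$. By scaling, the part of $\{|H_*|<h\}$ in this region has area at most $Ch^{3/10}$. In the region $|u|<x^2/2$, the function $H_*$ is positive and comparable to $x^2(u^4+x^{10})$. By scaling again, the part of $\{H_*<h\}$ in this region has area at most $Ch^{7/24}$. It also has area at least $ch^{7/24}$, since it contains the set $\{|u|<|x|^{5/2},\ |x|<ch^{1/12}\}$. As $7/24<3/10$, we obtain
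\begin{equation}\label{areas}
\begin{gathered}
ch^{7/24}\leq{\rm area}\{0<H_*<h\}\leq Ch^{7/24},\\
{\rm area}\{-h<H_*<0\}\leq Ch^{3/10}.
\end{gathered}
\end{equation}

We now insert this singularity in a linear flow. Let $\a$ be irrational and put $v=y-\a x$. The parallelogram $\Pi=\{|x|\leq1/2,\ |v|\leq1/2\}$ is a fundamental domain for $\ZZ^2$. Let $\chi$ be a smooth nondecreasing function on $[0,\infty)$, equal to a positive multiple of the identity near $0$, and equal to $1$ on $[s_0,\infty)$. We take $s_0$ so small that $\{P\leq s_0\}$ is in the interior of $\Pi$. Define
$$H_0=y-\a x+g_0,$$
where $g_0$ is the smooth $\ZZ^2$-periodic function for which $H_0=v\chi(P)$ on $\Pi$.

The origin is the only critical point of $H_0$ in $\Pi$. Indeed, in the coordinates $(x,v)$, the vector field $Y=x\partial_x+2v\partial_v$ satisfies $YP=8(v-x^2)^4+10x^{10}\geq0$. So
$$YH_0=v\big(2\chi(P)+\chi'(P)\,YP\big)\neq0\qquad\text{for }v\neq0,$$
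while $\partial_vH_0=\chi(P)>0$ for $v=0$, $x\neq0$.

Choose $\nu$ large enough for Tougeron's theorem, and such that $|dH_0(z)|\geq c\,{\rm dist}(z,\ZZ^2)^\nu$. The latter is possible by the \L ojasiewicz inequality. Let $g$ be a trigonometric polynomial that is $C^{\nu+1}$-close to $g_0$ and has the same $\nu$-jet at the origin, and put $H=y-\a x+g$. Then $\ZZ^2$ is still the whole critical set, and $\partial_yH>0$ on the lines $x=\pm1/2$. In suitable coordinates near the origin, $H$ is a positive multiple of $H_*$. The equations
$$\dot x=\partial_yH,\qquad\dot y=-\partial_xH$$
define an analytic area preserving flow on $\TT^2$ whose only fixed point is $p=0$. Like every continuous flow on a compact surface, it has zero topological entropy \cite{Y}.

In the strip $|x|\leq1/2$, each level set of $H$ is a compact curve that meets each boundary line once. This includes the critical levels, which are given by $v=0$ in the local coordinates. A level set has no closed component, because $H$ has no local extremum. So it is a single arc crossing the strip. Parametrize the circle $\{x=-1/2\}$ by $h=H$ modulo one. Every orbit other than $p$ meets this circle. Since $H(x-1,y)=H(x,y)+\a$, the return map is the rotation by $\a$, and the area form is $dh\wedge dt$. The flow is thus represented by a special flow, whose ceiling function $f$ is smooth outside $h=0$.

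By (\ref{areas}) and Jeanquartier's theorem, the expansion of $f$ at $0^+$ starts with a positive multiple of $h^{-17/24}$. At $0^-$ we have $|f^{(i)}(h)|\leq C|h|^{-7/10-i}$ for $i=0,1,2$. So $f$ has a dominant singularity with
$$\gamma=\frac{17}{24}>\frac12,\qquad\gamma'=\frac7{10}<\gamma .$$
For $\a\in\Omega(\sigma(\gamma,\gamma'))$, Theorem \ref{main}(i) and Remark \ref{balls} give the STP at every $z\neq p$. \carre

\subsection{\sl Proof of Proposition \ref{nogo}.} Assume that the time one map $T$ has the STP at every point. Constant sequences of balls show that almost every orbit is dense. Let $p$ be a fixed point of the flow, and let $H$ be a local Hamiltonian with $H(p)=0$.

Suppose that the Hessian of $H$ vanishes at $p$. Then $DT(p)$ is the identity. Given $K$, for $r$ small the ball $B=B(p,r)$ satisfies $T^{-j}B\subset B(p,2r)$ for $0\leq j<K$. Take $L=\lceil1/(K\mu(B))\rceil$. The union of the sets $T^{-n}B$, $0\leq n<KL$, has measure at most $L\mu(B(p,2r))\leq C/K$. By Remark \ref{blocks} the STP fails at $p$, a contradiction.

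So at every fixed point, in suitable analytic coordinates, $\pm H$ is either $y^2$ or $y^2\pm x^k$ with $k\geq2$. The points of the first kind form closed curves along which $H$ has an extremum. Such a curve, like an isolated extremum, has arbitrarily small invariant neighborhoods, and this is excluded by the existence of a dense orbit. The fixed points are therefore isolated and of index $0$ or $-1$. The indices add up to $0$, so they are all cusps, with $\pm H=y^2-x^k$ and $k$ odd.

The level curves of the local Hamiltonians thus form a nonsingular topological foliation, with an invariant transverse measure and a dense leaf. Take a closed transversal that avoids the fixed points. Its return map is an irrational rotation, and the flow is represented by a special flow over it. The area of $\{|y^2-x^k|<h\}$ near the origin is at most $Ch^{1/2+1/k}$. By Jeanquartier's theorem, the ceiling function has order at most $\gamma$ for some $\gamma<1/2$. This contradicts Theorem \ref{main}(iii). \carre

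\begin{rema} Two questions are left open. The positive part of Theorem \ref{main} uses the dominance of one side of the singularity, through (\ref{s1}). For a symmetric singularity of order $\gamma\geq1/2$, the critical points of the Birkhoff sums cannot be discarded in this way, and we do not know whether the STP holds. We also do not know whether a smooth area preserving surface diffeomorphism of zero entropy can have the STP at all points without exception.
\end{rema}

To conclude, Fayad's examples show that mixing of all orders does not suffice for the shrinking target properties. Theorem \ref{analytic} shows that, away from a single point, even the stronger of the two properties does not require entropy.

\frenchspacing
\begin{thebibliography}{99}

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, {\it Singularities of differentiable maps}, vols. I and II, Birkh\"auser, 1985 and 1988.

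\bibitem{BP} D. Bajovi\'c, B. Petkovi\'c, An exponent-$s$ dynamical Borel-Cantelli lemma and the waiting time problem, arXiv:2607.11180.

\bibitem{C} J. Chaika, Shrinking targets for IETs: extending a theorem of Kurzweil, {\it Geom. Funct. Anal.} 21 (2011).

\bibitem{CK} N. Chernov, D. Kleinbock, Dynamical Borel-Cantelli lemmas for Gibbs measures, {\it Israel J. Math.} 122 (2001).

\bibitem{D} D. Dolgopyat, Limit theorems for partially hyperbolic systems, {\it Trans. Amer. Math. Soc.} 356 (2004).

\bibitem{F2} B. Fayad, Polynomial decay of correlations for a class of smooth flows on the two torus, {\it Bull. Soc. Math. France} 129 (2001).

\bibitem{F} B. Fayad, Two remarks on the Shrinking Target Property, arXiv:math/0501205. Published as: Mixing in the absence of the shrinking target property, {\it Bull. London Math. Soc.} 38 (2006).

\bibitem{FFK} B. Fayad, G. Forni, A. Kanigowski, Lebesgue spectrum of countable multiplicity for conservative flows on the torus, {\it J. Amer. Math. Soc.} 34 (2021).

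\bibitem{FK} B. Fayad, A. Kanigowski, Multiple mixing for a class of conservative surface flows, {\it Invent. Math.} 203 (2016).

\bibitem{H} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, {\it Publ. Math. IH\'ES} 49 (1979).

\bibitem{J} P. Jeanquartier, D\'eveloppement asymptotique de la distribution de Dirac attach\'ee \`a une fonction analytique, {\it C. R. Acad. Sci. Paris} 271 (1970).

\bibitem{Ke} D. Kelmer, Shrinking targets for discrete time flows on hyperbolic manifolds, {\it Geom. Funct. Anal.} 27 (2017).

\bibitem{KY} D. Kelmer, S. Yu, Shrinking targets problems for flows on homogeneous spaces, arXiv:1708.08953.

\bibitem{KS} K. M. Khanin, Ya. G. Sinai, Mixing for some classes of special flows over rotations of the circle, {\it Funct. Anal. Appl.} 26 (1992).

\bibitem{Ko} A. V. Kochergin, Mixing in special flows over a rearrangement of segments and in smooth flows on surfaces, {\it Mat. Sb.} 96 (1975).

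\bibitem{Ku} J. Kurzweil, On the metric theory of inhomogeneous diophantine approximations, {\it Studia Math.} 15 (1955).

\bibitem{P} W. Philipp, Some metrical theorems in number theory, {\it Pacific J. Math.} 20 (1967).

\bibitem{T} J. Tseng, On circle rotations and the shrinking target properties, {\it Discrete Contin. Dyn. Syst.} 20 (2008).

\bibitem{U} C. Ulcigrai, Mixing of asymmetric logarithmic suspension flows over interval exchange transformations, {\it Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{Y} L.-S. Young, Entropy of continuous flows on compact 2-manifolds, {\it Topology} 16 (1977).

\end{thebibliography}

\end{document}
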